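\documentclass[aps,prl,reprint,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm,hyperref}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\braket}[2]{\langle #1|#2\rangle}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\D}{\mathrm{d}}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{definition}{Definition}
\newtheorem*{theorem}{Theorem}

\begin{document}

\title{The Pusey--Barrett--Rudolph theorem without a composition assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Pusey--Barrett--Rudolph (PBR) theorem relies on an assumption about how hidden variables compose, such as preparation independence or the weaker compactness. We prove a version that needs no such assumption. Let each of $L$ systems be prepared in one of two pure states, and let $n$ be the number of copies that the PBR measurement requires for this pair. Unless some measurement has a built-in inefficiency, a hidden variable is shared by fewer than $2^n$ of the $2^L$ product states, however large $L$ is. This bound is attained at the PBR threshold angles and is always within a factor of two of optimal. Moreover, with high probability the hidden variable fixes the quantum states of all but $O(\sqrt{L\log L})$ components. We also characterize the families of states that can share a hidden variable, and we give a noise-tolerant, asymptotically sharp lower bound on the inefficiency.
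\end{abstract}

\maketitle

The Pusey--Barrett--Rudolph (PBR) theorem \cite{PBR} says that distinct pure states cannot share hidden variables, provided that independently prepared systems have independent hidden variables. Much later work has examined and weakened this proviso \cite{Hall,SF,SF2,Mansfield,Myrvold}. Schlosshauer and Fine \cite{SF} reduced it to \emph{compactness}, which they proposed as the weakest assumption that would serve. They showed that, given compactness, shared hidden variables force some measurements on composites to have built-in inefficiencies. Here we ask what can be proved when nothing at all is assumed about composition. We find that a hidden variable of a large composite identifies the preparation up to a list of bounded length, and that it determines the quantum states of all but a vanishing fraction of the components. The first result shows that far less than compactness forces built-in inefficiency. The second answers a question of Myrvold \cite{Myrvold} and removes the independence condition from his theorem.

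\emph{Hidden variables.---}Fix two states with $\braket{\psi_0}{\psi_1}=\cos\theta$, where $0<\theta<\pi/2$, and abbreviate
\[
c=\cos\theta,\quad s=\sin\theta,\quad T=\tan\theta,\quad t=\tan(\theta/2).
\]
A string $x\in\{0,1\}^L$ labels the product state $\ket{\phi_x}=\ket{\psi_{x_1}}\otimes\cdots\otimes\ket{\psi_{x_L}}$. We identify a set of strings with the corresponding family of states.

A model of the composite \cite{HS,SF} assigns to each $x$ a probability density $p_x$ on a space $\Lambda$ of hidden variables. We assume no product structure for $\Lambda$, no symmetry, and no relation to models of the components. The preparations compatible with $\lambda$ form the set
\[
S(\lambda)=\{x: p_x(\lambda)>0\}.
\]
A family $S$ \emph{shares} $\lambda$ if $S\subseteq S(\lambda)$. Sets of $\lambda$ of measure zero are ignored throughout.

A measurement $M$ is a finite set of positive operators $E_k$ summing to $I$. It is chosen independently of $\lambda$. As in Refs.~\cite{PBR,SF}, we consider \emph{state-independent} models, in which the probability $\mathcal M(k,\lambda)$ of outcome $k$ depends on the preparation only through $\lambda$. The deficit $1-\sum_k\mathcal M(k,\lambda)\ge0$ is the \emph{built-in inefficiency} of Ref.~\cite{SF}. The Born rule is required for the runs that produce an outcome,
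\begin{equation}\label{eq:born}
\int\mathcal M(k,\lambda)\,p_x(\lambda)\,\D\lambda=D_{M,x}\bra{\phi_x}E_k\ket{\phi_x},
\end{equation}
where $D_{M,x}>0$ is the detection probability. The model is \emph{efficient} if the deficit always vanishes, so that $D_{M,x}=1$.

\emph{PBR theorem.---}A family $S$ is \emph{antidistinguishable} \cite{CFS} if some measurement $\{E_x\}_{x\in S}$ has $\bra{\phi_x}E_x\ket{\phi_x}=0$ for every $x\in S$. The family of all $2^L$ product states has this property exactly when $(1+t)^L\ge2$ \cite{PBR,BJOP}. Put
\begin{equation}\label{eq:q}
q=\max\Big\{2,\ \frac1{\log_2(1+t)}\Big\},\qquad n=\lceil q\rceil .
\end{equation}
Then $n$ is the least number of systems for which the PBR measurement exists. Compactness postulates that if $\ket{\psi_0}$ and $\ket{\psi_1}$ share hidden variables, then so do \emph{all} $2^L$ product states. At those hidden variables the PBR measurement can give no outcome. This is the theorem of Ref.~\cite{SF}.

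Later versions retain some hypothesis on composites. Mansfield \cite{Mansfield} assumes that components have their own hidden variables, with a no-signaling and permutation-symmetric joint distribution. Myrvold \cite{Myrvold} assumes that independently chosen preparations remain independent given $\lambda$, and he treats $\theta\ge\pi/4$. Another line of work drops such hypotheses and bounds overlaps within specially designed families of states \cite{BCLM,Leifer,Branciard}. A recent contribution to it uses equiangular families in which every sufficiently large subfamily is antidistinguishable \cite{recent}.

For the product states, the best unconditional bound on $|S(\lambda)|$ known to us comes from the exclusion game \cite{PJO}. The PBR measurement can be applied to any $n$ sites, so $S(\lambda)$ cannot display all $2^n$ patterns on them. By the Sauer--Shelah lemma \cite{Sauer},
\begin{equation}\label{eq:sauer}
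|S(\lambda)|\le\sum_{j<n}\binom Lj .
\end{equation}
This grows like $L^{n-1}$. We shall remove the dependence on $L$ by adapting the measurement to the family.

\emph{Families that can share a hidden variable.---}For a finite family $S$ of pure states, let
\[
\Omega(S)=\min_{\{E_x\}}\sum_{x\in S}\bra{\phi_x}E_x\ket{\phi_x},
\]
where the minimum is over measurements. Semidefinite programming duality \cite{BJOP,JRS} gives
\begin{equation}\label{eq:dual}
\Omega(S)=\max\{\Tr Y:\ Y\le\proj{\phi_x}\ \text{for all }x\in S\},
\end{equation}
with $Y$ Hermitian. For a mixture $\rho$ of the states in $S$, let $\nu(\rho)$ be its largest eigenvalue and set $g(\rho)=2\sqrt{\nu(\rho)}-\Tr\sqrt\rho$. Optimizing over all such mixtures, define
\[
g_0=\min_\rho g(\rho),\qquad R(S)=\max_\rho\frac{\Tr\sqrt\rho}{\sqrt{\nu(\rho)}}\ \ge1 .
\]
Equivalently, $R(S)$ is the maximum of $\Tr\sqrt\rho$ over nonnegative combinations $\rho$ of the projectors $\proj{\phi_x}$ that satisfy $\rho\le I$.

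\begin{lemma}\label{lem:crit}
$\Omega(S)=(\max\{g_0,0\})^2$. In particular, $S$ is antidistinguishable if and only if $R(S)\ge2$.
\end{lemma}

For circulant and group-generated families, the corresponding statements about the uniform mixture are known \cite{JRS,Diebra,YaoWang}. The lemma needs no symmetry.

To prove it we work in the span of $S$, which we may take to have dimension at least two. Suppose first that $Y$ is feasible in Eq.~\eqref{eq:dual} and $\Tr Y>0$. Since $Y\le0$ on the hyperplane orthogonal to any $\ket{\phi_x}$, it has exactly one positive eigenvalue. Thus $Y=\beta\proj v-B$, where $\ket v$ is a unit vector and $B\ge0$ acts on $v^\perp$. Increasing $B$ preserves feasibility, so by continuity we may assume that $B$ is invertible on $v^\perp$.

Write $\ket{\phi_x}=\alpha\ket v+\ket z$ with $z\perp v$, and let $\tau=\bra zB^{-1}\ket z$. Evaluating $Y\le\proj{\phi_x}$ on the vector $\ket v-\bar\alpha B^{-1}\ket z/(1+\tau)$ gives $\beta(1+\tau)\le|\alpha|^2$. Average this with the weights of any mixture $\rho$, and let $\rho'$ be the compression of $\rho$ to $v^\perp$. Two applications of the Cauchy--Schwarz inequality yield
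\begin{align*}
\nu(\rho)&\ge\beta\,(1+\Tr B^{-1}\rho')\\
&\ge(\Tr Y+\Tr B)\Big(1+\frac{(\Tr\sqrt{\rho'})^2}{\Tr B}\Big)\\
&\ge\big(\sqrt{\Tr Y}+\Tr\sqrt{\rho'}\big)^2 .
\end{align*}
Eigenvalue interlacing gives $\Tr\sqrt{\rho'}\ge\Tr\sqrt\rho-\sqrt{\nu(\rho)}$, so $\sqrt{\Tr Y}\le g(\rho)$. Hence $\Omega(S)>0$ implies $\sqrt{\Omega(S)}\le g_0$.

Conversely, suppose that $g_0>0$, and let $\rho$ attain it. Its top eigenvalue $\nu$ is simple, because $g(\rho)>0$. Also, $\rho$ is invertible. Otherwise we could mix in, with small weight $\epsilon$, a state of $S$ outside its support. This creates an eigenvalue of order $\epsilon$ and moves the others by $O(\epsilon)$, which lowers $g$ by an amount of order $\sqrt\epsilon$.

Let $\ket v$ now be the top eigenvector of $\rho$, and put $Z=2\sqrt\nu\proj v-\sqrt\rho$. Then $\Tr Z=g_0$, and $g$ is differentiable at $\rho$ with gradient $Z^{-1}/2$. Minimality implies
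\[
\bra{\phi_x}Z^{-1}\ket{\phi_x}\ge\Tr\rho Z^{-1}=g_0\qquad(x\in S).
\]
The Hermitian form $Z$ has exactly one positive eigenvalue, and it is positive on $Z^{-1}\ket{\phi_x}$. The reversed Cauchy--Schwarz inequality for such forms gives, for every vector $\ket z$,
\[
|\braket{\phi_x}{z}|^2\ge\bra{\phi_x}Z^{-1}\ket{\phi_x}\,\bra zZ\ket z .
\]
It follows that $g_0Z\le\proj{\phi_x}$. Equation~\eqref{eq:dual} then gives $\Omega(S)\ge g_0^2$, which proves the lemma.

\begin{proposition}\label{prop:share}
Let $|S|\ge2$. If $R(S)\ge2$, there is a measurement that, in every state-independent model, gives no outcome at any $\lambda$ shared by $S$. If $R(S)<2$, there is an efficient state-independent model in which $S$ shares a hidden variable of probability $\Omega(S)>0$.
\end{proposition}

The first part is the PBR argument. For an antidistinguishing measurement, Eq.~\eqref{eq:born} forces $\mathcal M(x,\lambda)=0$ wherever $p_x(\lambda)>0$. All outcome probabilities therefore vanish at a shared $\lambda$.

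For the second part, write $\Omega=\Omega(S)$, which lies in $(0,1)$ by Lemma~\ref{lem:crit}. Let a preparation $x\in S$ produce a common value $\lambda_*$ with probability $\Omega$, and the value $\lambda=x$ otherwise. Given a measurement with Born probabilities $P_x(k)$, let $\mu(k)=\min_{x\in S}P_x(k)$. Grouping the outcomes according to a minimizing $x$ shows that $\sum_k\mu(k)\ge\Omega$. Therefore
\[
\mathcal M(k,\lambda_*)=\frac{\mu(k)}{\sum_{l}\mu(l)},\quad
\mathcal M(k,x)=\frac{P_x(k)-\Omega\mathcal M(k,\lambda_*)}{1-\Omega}
\]
are probability distributions, and they reproduce $P_x$. Each preparation outside $S$ receives a hidden variable of its own, which responds with its Born probabilities. This completes the proof. The construction can be applied to several disjoint families at once.

\emph{Arbitrary families of product states.---}To bound $R(S)$ for a set of strings with no special structure, we split the set one site at a time.

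\begin{lemma}\label{lem:split}
Let $S$ be divided, according to the bit at one site, into two nonempty parts. Let $R_0\ge R_1$ be the values of $R$ for these parts. Then
\begin{align}
R(S)^q&\ge R_0^q+R_1^q,\label{eq:splitq}\\
R(S)^2&\ge R_0^2+s^2R_1^2.\label{eq:split2}
\end{align}
\end{lemma}

We may suppose that the part with value $R_i$ has bit $i$ at the site. Deleting the site does not change $R_i$. On the remaining sites there are thus nonnegative combinations $\rho_i\le I$ of the projectors of part $i$, with $\Tr\sqrt{\rho_i}=R_i$.

For a parameter $\eta\ge0$, define
\begin{gather*}
Q=\sqrt{T^2+\cosh^2\eta},\qquad m=\frac{T}{Q+\cosh\eta}<1,\\
a=1-me^{-\eta}/T,\qquad b=1-me^{\eta}/T .
\end{gather*}
The identity $1-m^2=(2m/T)\cosh\eta$ gives $a+b=1+m^2$ and $ab\,s^2=m^2$. So $a,b>0$, and the nonzero eigenvalues of $a\proj{\psi_0}+b\proj{\psi_1}$ are $1$ and $m^2$. Consequently
\[
\rho=a\proj{\psi_0}\otimes\rho_0+b\proj{\psi_1}\otimes\rho_1\le I .
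\]
For orthonormal $\ket0,\ket1$ we have $\rho=WW^\dagger$, where
\[
W=\sqrt a\,\ket{\psi_0}\bra0\otimes\sqrt{\rho_0}+\sqrt b\,\ket{\psi_1}\bra1\otimes\sqrt{\rho_1}.
\]
Hence $R(S)\ge\Tr\sqrt\rho=\|W\|_1$. A partial trace cannot increase the trace norm, so
\begin{align*}
R(S)^2&\ge\big\|\sqrt aR_0\ket{\psi_0}\bra0+\sqrt bR_1\ket{\psi_1}\bra1\big\|_1^2\\
&=aR_0^2+bR_1^2+2mR_0R_1 .
\end{align*}
Set $y=\ln(R_0/R_1)\ge0$ and $\delta=\eta-y$. The bound becomes $R(S)^2\ge R_0R_1F$, with
\begin{equation}\label{eq:F}
F(\eta,y)=2\cosh y-\frac{2m}{T}(\cosh\delta-T).
\end{equation}

If $T\ge1$, then $q=2$. The choice $\delta=0$ gives $F\ge2\cosh y$, and both claims follow. From now on let $T<1$.

To obtain Eq.~\eqref{eq:split2}, choose $\delta=-\ln T$. Then $\cosh\delta-T=(1-T^2)/(2T)$ and $m\le Te^{-\eta}=T^2e^{-y}$. Hence $F\ge e^y+T^2e^{-y}$, which suffices because $T\ge s$.

Equation~\eqref{eq:splitq} requires, for each $y\ge0$, an $\eta$ such that
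\begin{equation}\label{eq:G}
G:=\ln F-\frac2q\ln\Big(2\cosh\frac{qy}2\Big)\ge0 .
\end{equation}
Let $\sigma=2T/(1+T^2)<1$. We take $\eta$ and $y=\eta-\delta$ along the curve
\begin{equation}\label{eq:curve}
\sinh\eta=\frac{\sinh\delta}{\sqrt{1-\sigma\cosh\delta}},\qquad 0\le\delta<-\ln T .
\end{equation}

We first describe the shape of this curve. Put $C=\cosh\delta$, $\Delta=1-\sigma C$, and $\kappa=\sqrt{1-\sigma/C}$. Then $\cosh^2\eta=C(C-\sigma)/\Delta$, and differentiation of Eq.~\eqref{eq:curve} gives
\[
\frac{\D\eta}{\D\delta}=\frac12\Big(\frac1\kappa+\frac\kappa\Delta\Big).
\]
The derivative of the right side with respect to $C$ is
\[
\frac12\Big(\frac1\Delta-\frac1{\kappa^2}\Big)\frac{\D\kappa}{\D C}+\frac{\sigma\kappa}{2\Delta^2}.
\]
It is positive, since $0<\Delta\le\kappa^2$ and $\kappa$ increases with $C$. So $\eta(\delta)$ is convex. It starts from $0$ with slope $(1-\sigma)^{-1/2}>1$ and diverges at the end of the interval. It follows that $y$ increases through all of $[0,\infty)$, and that $y/\eta=1-\delta/\eta$ is increasing.

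Next we differentiate $F$ along the curve. Equation~\eqref{eq:curve} implies
\[
(\cosh\delta-T)\sinh\eta=Q\sinh\delta,
\]
as one sees by squaring the two nonnegative sides. Together with $\D m/\D\eta=-(m/Q)\sinh\eta$, this gives
\[
\partial_\eta F=\frac{2m}{TQ}\big[(\cosh\delta-T)\sinh\eta-Q\sinh\delta\big]=0
\]
and
\begin{multline*}
\cosh\eta\;\partial_yF-F\sinh\eta\\
=2\sinh\delta\,\Big[\frac mT(\cosh\eta+Q)-1\Big]=0 .
\end{multline*}
Therefore, along the curve,
\[
\frac{\D G}{\D y}=\tanh\eta-\tanh\frac{qy}2 .
\]
Since $y/\eta$ increases, this derivative can change sign only from positive to negative. At $y=0$ we have $m=t$ and $F=(1+t)^2=2^{2/q}$, so $G=0$. As $y\to\infty$, the variable $\delta$ stays bounded, so $F=2\cosh y+O(1)$ and $G\to0$. Thus $G\ge0$ throughout, and the lemma is proved.

A \emph{$k$-subcube} is the family obtained by varying $k$ bits and fixing the others.

\begin{proposition}\label{prop:size}
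For every $L$ and every nonempty $S\subseteq\{0,1\}^L$,
\[
R(S)\ge|S|^{1/q}.
\]
In particular, any $2^q$ or more distinct product states are antidistinguishable. A $k$-subcube has $R=(1+t)^k$, and each of its nonempty proper subsets has a strictly smaller value.
\end{proposition}

The inequality follows from Eq.~\eqref{eq:splitq} by induction on $|S|$, starting from $R=1$ for a single state.

For a subcube, $R$ is the maximum of the strictly concave function $\Tr\sqrt\rho$ on a compact convex set, so the maximizer is unique. It is therefore invariant under the reflection exchanging $\ket{\psi_0}$ and $\ket{\psi_1}$ at any free site. The product states are linearly independent, so all its weights are equal. The equal mixture of $\ket{\psi_0}$ and $\ket{\psi_1}$ has eigenvalues $\cos^2(\theta/2)$ and $\sin^2(\theta/2)$, which gives $R=(1+t)^k$. By uniqueness, no proper subset attains this value. This completes the proof.

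For $L\ge2n$, the antidistinguishing measurement can be taken to be projective, with no ancilla. Indeed, it suffices to treat at most $2^n$ of the states. A measurement with at most $2^n$ outcomes on their span has a Naimark dilation of dimension at most $4^n\le2^L$.

\emph{PBR without composition: Statement and implications.---}We use two measures of what the hidden variable of the whole leaves open about the parts.

\begin{definition}
Component $i$ is \emph{undetermined} at $\lambda$ if $S(\lambda)$ contains strings with both values of $x_i$. The \emph{mean overlap} is
\[
\bar\omega=\frac1{L\,2^L}\sum_{i=1}^L\sum_x\int\min\{p_x,p_{x^{(i)}}\}\,\D\lambda,
\]
where $x^{(i)}$ is $x$ with bit $i$ flipped.
\end{definition}

Under preparation independence, $\bar\omega$ equals the single-system overlap $\int\min\{p_{\psi_0},p_{\psi_1}\}\,\D\lambda$ for every $L$. In general, let the preparation $X$ and the site $i$ be uniformly random. Then $\bar\omega/2$ is the least probability of error in guessing $X_i$ from $\lambda$ and all the other bits.

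\begin{theorem}
A state-independent model of $L$ systems either has built-in inefficiencies or satisfies all of the following.

\emph{(i)} Almost every $\lambda$ is shared by fewer than $2^q\le2^n$ of the product states.

\emph{(ii)} The mean overlap satisfies $\bar\omega\le q/L$.

\emph{(iii)} For every preparation $x$ and every $\epsilon\in(0,1)$, with probability at least $1-\epsilon$ the number of undetermined components is at most
\[
\frac{3}{\sin^3\theta}\sqrt{L\ln(L/\epsilon)} .
\]
\end{theorem}

Suppose that the model is efficient. There are finitely many families, so Proposition~\ref{prop:share} shows that, for almost every $\lambda$, every nonempty $S\subseteq S(\lambda)$ has $R(S)<2$. Proposition~\ref{prop:size} then gives (i).

For (ii), take $X$ uniform and measure entropy in bits. Part (i) and the chain rule give
\[
q\ge H(X|\lambda)\ge\sum_iH\big(X_i\,\big|\,\lambda,(X_j)_{j\ne i}\big)\ge L\bar\omega .
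\]
The last step holds because a bit with probabilities $p$ and $1-p$ has entropy at least $2\min\{p,1-p\}$.

Part (iii) needs a further argument, since even two strings can disagree at every site. Fix $x$ and a Hamming distance $j\in\{1,\dots,L\}$. At each site choose a basis in which the prepared state is $\ket0$ and the alternative is $c\ket0+s\ket1$. With $u=sj/L$, define
\[
\ket\chi=(1+uT)^{-j}\,(\ket0+u\ket1)^{\otimes L}.
\]
Every $x'$ at distance $j$ from $x$ satisfies $\braket{\phi_{x'}}{\chi}=c^j=\braket{\phi_{x'}}{\phi_x}$. If $\Pi_j$ projects onto the span of these $\ket{\phi_{x'}}$, it follows that $\Pi_j\ket{\phi_x}=\Pi_j\ket\chi$. Hence
\begin{equation}\label{eq:shell}
\bra{\phi_x}\Pi_j\ket{\phi_x}\le\frac{(1+u^2)^L}{(1+uT)^{2j}}\le e^{-s^2j^2/L}.
\end{equation}
The second inequality uses $\ln(1+u^2)\le u^2$ and
\[
\ln(1+uT)\ge\frac jL\ln\Big(1+\frac{s^2}c\Big)\ge\frac jL\,\frac{2s^2}{2c+s^2}\ge\frac{js^2}L .
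\]
These three steps follow from concavity, from $\ln(1+z)\ge2z/(2+z)$ for $z\ge0$, and from $2c+s^2\le2$.

The measurement $\{\Pi_j,I-\Pi_j\}$ is certain to give its first outcome in each of the states $\ket{\phi_{x'}}$. It must therefore do so at every $\lambda$ compatible with any one of them. So, when $x$ is prepared, Eq.~\eqref{eq:shell} bounds the probability that $S(\lambda)$ contains \emph{some} string at distance $j$. Let
\[
d=s^{-1}\sqrt{L\ln(L/\epsilon)} .
\]
Summing over $j>d$ shows that, with probability at least $1-\epsilon$, all of $S(\lambda)$ lies within distance $d$ of $x$.

Finally, form a list of strings from $S(\lambda)$, beginning with $x$. As long as there is an undetermined site at which all listed strings agree, append a string of $S(\lambda)$ that differs from them there. Splitting at that site and applying Eq.~\eqref{eq:split2} with $R_1=1$ shows that each step raises $R^2$ by at least $s^2$. Since $R^2$ starts at $1$ and stays below $4$, fewer than $3/s^2$ strings are appended. At every undetermined site, one of these strings differs from $x$. There are thus at most $3d/s^2$ such sites, which proves the theorem.

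Parts (i) and (ii) are close to optimal for every $L\ge n$. At the PBR threshold angles, where $(1+t)^n=2$, Propositions~\ref{prop:share} and \ref{prop:size} give an efficient model in which $2^n-1$ product states share a hidden variable. There (i) is exact. For example, if the components are prepared in $\ket0$ or $\ket+$, then three product states can share a hidden variable and four cannot, whatever their length.

For general $\theta$, partition the strings into $(n-1)$-subcubes. Each has $R<2$, and their common value of $\Omega>0$ does not depend on $L$. In the model of Proposition~\ref{prop:share}, $2^{n-1}$ states share a hidden variable and $\bar\omega=(n-1)\Omega/L$. So (i) is optimal within a factor of two, and the order $1/L$ in (ii) is correct.

We can now compare with the earlier results. Part (i) replaces the right side of Eq.~\eqref{eq:sauer} by $2^n-1$. It also contains the theorem of Ref.~\cite{SF}, because compactness makes all $2^L$ products of a mixed pair share hidden variables. Much less is enough: built-in inefficiency follows as soon as \emph{any} $2^n$ of them do so, for a single $L$. Proposition~\ref{prop:share} marks the exact boundary. Sharing by a family $S$ forces inefficiency if and only if $R(S)\ge2$.

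Taking $\epsilon=1/L$ in (iii), for $L\ge2$, shows that a randomly chosen component is undetermined with probability at most
\begin{equation}\label{eq:fraction}
\frac3{\sin^3\theta}\sqrt{\frac{2\ln L}{L}}+\frac1L .
\end{equation}
Myrvold \cite{Myrvold} bounded the same probability by $1/L$, assuming his preparation uninformativeness condition and $\theta\ge\pi/4$. He then invoked a principle of extendibility, by which a collection of systems can be regarded as part of an arbitrarily large one, to conclude that the probability is zero. He asked whether his condition suffices for all pairs of distinct states. The extendibility step uses only that the bound tends to zero. By Eq.~\eqref{eq:fraction}, his conclusion holds for all pairs, and the uninformativeness condition can be dropped.

\emph{Size of the inefficiency.---}Compactness gives no quantitative relation between inefficiency and overlap \cite{SF}. Critical efficiencies for the standard PBR test were studied in Ref.~\cite{DPZ}. We now derive a bound that needs no composition assumption and also tolerates noise.

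As in Mansfield's proposal \cite{Mansfield}, we test a random sample of the systems. Prepare a uniformly random string $X$. Independently choose $r$ disjoint blocks of $n$ sites uniformly at random, and apply the PBR measurement to each block. A run \emph{fails} if some block gives no outcome, or gives the outcome that excludes the pattern actually prepared on it. Let $f$ be the probability of failure.

\begin{proposition}\label{prop:robust}
Every state-independent model, whether or not it satisfies Eq.~\eqref{eq:born}, obeys
\begin{equation}\label{eq:one}
f\ge(\bar\omega/2)^n-\frac{2n}{\sqrt L}
\end{equation}
when $r=1$. For every $r$ and every $\gamma\in(0,1)$, it obeys
\begin{equation}\label{eq:many}
f\ge\bar\omega-\gamma-e^{-r(\gamma/2)^n}-\frac{2nr}{\sqrt L}.
\end{equation}
\end{proposition}

The proof uses the known device of removing correlations by conditioning on randomly chosen variables \cite{Montanari,RT}. Put $N=nr$. We may assume $N\le\sqrt L/2$, since otherwise both claims are trivial.

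Draw a uniformly random ordering $i_1,\dots,i_L$ of the sites. Independently draw $J$ uniformly from $\{0,\dots,K-1\}$, where $K=\lceil L/2\rceil$. We may take the tested sites to be $i_{J+1},\dots,i_{J+N}$. Let $V_j$ consist of $\lambda$, the ordering, and the bits $X_{i_1},\dots,X_{i_j}$. Using natural logarithms, put $h_j=H(X_{i_{j+1}}|V_j)\in[0,\ln2]$. Because the ordering is random, $H(X_{i_l}|V_j)=h_j$ for every $l>j$.

Given $J$ and $V_J$, compare the joint distribution of the tested bits with the product of its marginals. By the chain rule, their mean relative entropy is
\[
\frac1K\sum_{l=0}^{N-1}\sum_{j=0}^{K-1}(h_j-h_{j+l})\le\frac1K\sum_{l=0}^{N-1}l\ln2\le\frac{N^2}L,
\]
where the sum over $j$ telescopes. By the inequalities of Pinsker and Jensen, their mean total variation distance is at most $N/\sqrt L$.

For each site $i$ outside $\{i_1,\dots,i_J\}$, let $w_i$ be twice the smaller of the two conditional probabilities of $X_i$. Let $w\in[0,1]$ be the average of these $w_i$. Withholding some of the other bits cannot make $X_i$ easier to guess, so $\mathbb E\,w\ge\bar\omega$.

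Given $J$ and $V_J$, the measurement result is independent of $X$, because the model is state independent. Under the product distribution, any fixed result avoids failure with probability at most
\[
\prod_{\text{blocks }A}\Big(1-\prod_{i\in A}\frac{w_i}2\Big).
\]
The tested sites are sampled without replacement from at least $L/2$ sites. Sampling with replacement changes the mean of this expression by at most $N^2/L\le N/\sqrt L$, and makes it equal to $(1-(w/2)^n)^r$. Hence
\begin{equation}\label{eq:master}
f\ge\mathbb E\big[1-(1-(w/2)^n)^r\big]-\frac{2N}{\sqrt L}.
\end{equation}
For $r=1$, Jensen's inequality gives Eq.~\eqref{eq:one}. For general $r$, the bracket is at least $w-\gamma-e^{-r(\gamma/2)^n}$, as one checks separately for $w\le\gamma$ and $w>\gamma$. This gives Eq.~\eqref{eq:many} and completes the proof.

If the model does satisfy Eq.~\eqref{eq:born}, then every failure is a missing outcome. Take $r=\lfloor L^{1/4}\rfloor$ and let $\gamma$ tend to zero sufficiently slowly as $L\to\infty$. Equation~\eqref{eq:many} shows that some measurement and preparation have
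\[
1-D_{M,x}\ge\bar\omega-o(1),
\]
uniformly over models. This is asymptotically sharp. Let every preparation produce, with probability $\omega<1$, a common hidden variable that never yields an outcome. Otherwise let it produce $\lambda=x$, which responds with the Born probabilities. Then $\bar\omega=\omega$, and $1-D_{M,x}=\omega$ for all $M$ and $x$.

\emph{Conclusions.---}In an efficient state-independent model, the hidden variable of a composite identifies a product preparation up to fewer than $2^n$ candidates. It also fixes the quantum states of all but a vanishing fraction of the components. Neither statement needs independence, compactness, symmetry, or hidden variables for the parts. A model that keeps a fixed mean overlap in large composites must have an inefficiency asymptotically at least as large as that overlap.

These results concern the hidden variable of the whole. An isolated system still admits models in which distinct states share hidden variables \cite{Lewis,ABCL}, so a conclusion about it needs a connecting principle such as extendibility. We also do not know whether the order $\sqrt{L\log L}$ in part (iii) can be lowered.

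As for experimental tests, our proofs of (i) and (iii) rely on probabilities that vanish exactly. Proposition~\ref{prop:robust} does not. Equation~\eqref{eq:one} can be written as $\bar\omega\le2(f+2n/\sqrt L)^{1/n}$. Apart from the term $2n/\sqrt L$, this is the noise-tolerant bound that PBR derived from preparation independence \cite{PBR}. Testing it requires only their original measurement, applied to $n$ systems drawn at random from a large prepared array.

\end{document}
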